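\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inte}{int}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\title{Ambient bilipschitz embeddings of regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact uniformly disconnected Ahlfors-David regular set of dimension $s\le n-2$ in $\R^n$ can be
moved into any regular set of larger dimension by a bilipschitz map of $\R^n$. For $n\ge3$ this fails for every
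$s\in(n-2,n)$, because of self-similar wild Cantor sets. For all $n$ the condition $s<1$ alone suffices, which
answers a question of Mattila and Saaranen.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about moving one Ahlfors-David regular subset of $\R^n$ into another by a bilipschitz map of the
whole space. We write $d(A)$ for the diameter of $A$ and $d(A,A')$ for the distance between two sets, with
$d(A,\emptyset)=\infty$. Balls $B(x,r)$ are closed.

\begin{defn}
A closed set $E\subset\R^n$ with more than one point is \emph{$s$-regular}, $s>0$, if it carries a Borel measure $\mu$
such that, for some constant $C_E$,
$$r^s\le\mu(B(x,r))\le C_Er^s\quad\text{whenever $x\in E$, $0<r\le d(E)$, $r<\infty$.}$$
\end{defn}

\begin{defn}
An \emph{$r$-chain} is a finite sequence whose consecutive terms are at distance at most $r$. The
\emph{$r$-components} of $E$ are the classes of points joined by $r$-chains in $E$. The set $E$ is
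\emph{$K$-uniformly disconnected}, $K\ge1$, if for every $r>0$ its $r$-components have diameter at most $Kr$.
\end{defn}

The latter notion is due to David and Semmes \cite{DS}. Regular sets of dimension less than one are always
uniformly disconnected. A map $f$ is \emph{$L$-bilipschitz} if $|x-y|/L\le|f(x)-f(y)|\le L|x-y|$ on its domain.
By invariance of domain, a bilipschitz map $\R^n\to\R^n$ is onto.

Let $E$ be $s$-regular and $F$ $t$-regular with $s<t$, and for this discussion let $E$ be bounded. Mattila and
Saaranen \cite[Theorem 3.3]{MS} proved that $E$ has a bilipschitz embedding into $F$ if $s<1$. In
\cite[Theorem 4.2]{MS} they obtained a bilipschitz map $f:\R^n\to\R^n$ with $f(E)\subset F$ when $s<s_0$, where
$s_0<1/6$ depends on the regularity constants, and they asked whether $s<1$ is enough.

We shall show that it is, and find the exact range of dimensions. As $F$ may be uniformly disconnected, $E$ has to
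be so too. Theorem \ref{main} says that for uniformly disconnected $E$ the map $f:\R^n\to\R^n$ exists whenever
$$s\le n-2\quad\text{or}\quad n\le2.$$
In fact, in this range and for $n\ge2$, \emph{every} bilipschitz map $E\to\R^n$ extends to a bilipschitz map of
$\R^n$ (Theorem \ref{extension}). The range cannot be enlarged. For all $n\ge3$ and $n-2<s<n$ we construct in
Theorem \ref{wild} a self-similar, uniformly disconnected $s$-regular set which no homeomorphism of $\R^n$ takes
into a standard Cantor set. For arbitrary $s$, Theorem \ref{char} describes the sets $E$ that can be moved into
every $t$-regular set. If $n=3$ or $n\ge5$, they are exactly the uniformly disconnected ones whose weak
tangents have simply connected complements. In $\R^4$ this condition is necessary, but for $s>2$ we have not been
able to decide whether it is sufficient, and our criterion there is less explicit.

For maps defined only on $E$, the embedding theorem is known for all uniformly disconnected $E$, see \cite{LLWX},
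and \cite{DWXX} for self-similar sets. The closest earlier results on maps of the whole space concern the plane or
use an extra dimension. MacManus \cite{Mac} showed that uniformly perfect, uniformly disconnected compact planar
sets are quasiconformal images of the ternary Cantor set. Vellis \cite{Ve} proved the same for subsets of $\R^n$
with maps of $\R^{n+1}$. An earlier arXiv version of \cite{Ve} also has bilipschitz extension theorems in the plane
and with one extra dimension, and we claim no novelty for $n=2$. In topology the roles of simple connectivity and
of the number $n-2$ in taming Cantor sets are classical, see \cite{Bi}, \cite{Mc} and \cite{Va1}.

A Cantor set is \emph{wild} if no homeomorphism of $\R^n$ maps it into a line. Antoine's necklace in $\R^3$ can be
made self-similar, see \cite{Fr}. Blankinship \cite{Bl} found wild Cantor sets for all $n\ge4$, and Rushing
\cite{R} studied the Hausdorff dimensions of wild sets. Whether self-similar ones exist for $n\ge4$ is asked in
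\cite[p.~298]{GRZ}; the possibility had been indicated in \cite{R} without a detailed proof, see
\cite[Remark 3.5]{Fr}. Pankka and Wu \cite[Appendix]{PW} constructed a quasi-self-similar example in $\R^4$ and left
even this weaker problem open for $n\ge5$. Theorem \ref{wild} settles both questions.

\section{Some lemmas on uniformly disconnected sets}

We call $E$ \emph{$(C,s)$-homogeneous}, $C\ge1$, if for $0<r\le R$ every subset of $E$ whose mutual distances lie in
$[r,R]$ has at most $C(R/r)^s$ points. This holds for some $C$ if the Assouad dimension of $E$ is less than $s$, and
it remains true when $s$ is increased.

Closed sets $E_j$ \emph{converge} to a closed set $X$ if every point of $X$ is a limit of points $x_j\in E_j$, and
every limit of such points along a subsequence lies in $X$. Any sequence of closed sets has a convergent
subsequence, possibly with empty limit. A \emph{weak tangent} of a family $\cE$ of closed sets is a limit of sets
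$(E_j-x_j)/r_j$ with $E_j\in\cE$, $x_j\in E_j$ and arbitrary $r_j>0$. The weak tangents of $E$ are those of $\{E\}$.

\begin{lemma}\label{basic}
\emph{(a)} An $s$-regular set $E$ is $(6^sC_E,s)$-homogeneous. If $s<1$, it is $K$-uniformly disconnected with
$K=K(s,C_E)$.

\emph{(b)} If all members of $\cE$ are $K$-uniformly disconnected, or $(C,s)$-homogeneous, so are the weak tangents
of $\cE$. An $L$-bilipschitz map preserves these properties, with constants $L^2K$ and $L^{2s}C$.
\end{lemma}

\begin{proof}
If $m\ge2$ points of $E$ have mutual distances in $[r,R]$, the balls of radius $r/3$ around them are disjoint, so
$m(r/3)^s\le C_E(2R)^s$. Put $C=6^sC_E$. An $r$-chain from $x$ to $y$ with $R=|x-y|\ge r$ contains, for each integer
$0\le j\le R/(2r)$, a point $z_j$ with $2jr\le|z_j-x|\le(2j+1)r$. Hence $R/(2r)\le C(4R/r)^s$, which bounds $R/r$
if $s<1$. For (b), approximate a chain or a finite subset of the weak tangent by one in the rescaled sets. The
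last statement follows directly from the definitions.
\end{proof}

\begin{defn}
A closed set $X\subset\R^n$ is \emph{convexly separated} if for every $r>0$ it is covered by a locally finite family
of disjoint compact convex sets of diameter at most $r$. It is \emph{uniformly convexly separated} if their mutual
distances can be taken at least $cr$, with $c>0$ independent of $r$.
\end{defn}

Both properties pass to closed subsets. The uniform one implies uniform disconnectedness. It also passes to weak
tangents, by Blaschke's selection theorem and a diagonal argument, since for given $r$ only boundedly many of the
convex sets meet a given ball.

For $0<t<n$ let $2^n\lambda^t=1$, and let $C(t)\subset\R^n$ be the product of $n$ copies of the Cantor set generated
by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$. This standard Cantor set and its unbounded version
$C^\infty(t)=\bigcup_{k\ge0}\lambda^{-k}C(t)$ are $t$-regular and uniformly convexly separated.

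The next lemma is essentially in \cite{MS} and \cite{LLWX}. We prove it because we need the additional properties
of $f$.

\begin{lemma}\label{embed}
Let $E\subset\R^n$ be $s$-regular and $K$-uniformly disconnected, and let $F\subset\R^n$ be $t$-regular, $s<t$.
Assume that $E$ is bounded or $F$ is unbounded. Then there is a bilipschitz map $f:E\to F$ such that $f(E)$ is
uniformly convexly separated. If $n=1$ and $E$ is bounded, $f$ can be chosen increasing.
\end{lemma}

\begin{proof}
Choose $0<\delta<1/6$ with $6^sC_E(K/\delta)^s\le(6\delta)^{-t}/C_F$. If $E$ is bounded, we may assume after
dilating it that $d(E)\le d(F)$, and we put $r_k=d(E)\delta^k$ for $k\ge0$. Otherwise put $r_k=\delta^k$ for $k\in\Z$.
Let $\cQ_k$ be the set of $r_k$-components of $E$. The \emph{children} of $P\in\cQ_k$ are the members of $\cQ_{k+1}$
contained in $P$. By Lemma \ref{basic} there are at most $6^sC_E(K/\delta)^s$ of them. On the other hand, comparing
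measures shows that for $y\in F$ a maximal $6r_{k+1}$-separated subset of $F\cap B(y,r_k)$ has at least
$(6\delta)^{-t}/C_F$ points, and we may take $y$ as one of them.

So we can choose points $y_Q\in F$ such that, for the children $Q$ of any $P\in\cQ_k$, the $y_Q$ lie in $B(y_P,r_k)$
and are $6r_{k+1}$-separated. In the bounded case we start from $\cQ_0=\{E\}$. In the unbounded case we fix $x_0\in E$
and $y_0\in F$, put $y_Q=y_0$ for all $Q$ containing $x_0$, and proceed downwards from these.

The balls $B_P=B(y_P,2r_k)$, $P\in\cQ_k$, satisfy $B_Q\subset B_P$ when $Q$ is a child of $P$, and those of level $k$
have mutual distances at least $2r_k$. Let $f(x)\in F$ be the common point of the balls $B_P$ with $x\in P$. If $x$
and $x'$ lie in different children of $P\in\cQ_k$, then
$$r_{k+1}\le|x-x'|\le Kr_k\quad\text{and}\quad 2r_{k+1}\le|f(x)-f(x')|\le4r_k.$$
Thus $f$ is bilipschitz, and the balls $B_P$ show that $f(E)$ is uniformly convexly separated. If $n=1$, the children
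of $P$ have disjoint convex hulls, and for bounded $E$ we may assign the points $y_Q$ in increasing order.
\end{proof}

The bound $s\le n-2$ will enter only through the following lemma.

\begin{lemma}\label{planes}
Let $n\ge3$ and let $X\subset\R^n$ be closed, uniformly disconnected and $(C,n-2)$-homogeneous. If $Z$ is a countable
union of affine $2$-planes, there are isometries $g$ arbitrarily close to the identity with $g(X)\cap Z=\emptyset$.
Moreover, $\R^n\setminus X$ is simply connected.
\end{lemma}

\begin{proof}
Let $m=n-2$. A bounded part of $X$ is covered by $O(r^{-m})$ balls of radius $r$, so $X$ has locally finite
$m$-dimensional Hausdorff measure. Also, $X$ is purely $m$-unrectifiable. Otherwise it would contain a bilipschitz
image of a compact set $S\subset\R^m$ of positive measure \cite[3.2.18]{Fe}. Then $S$ would be uniformly
disconnected, while blowing up at a density point gives $\R^m$ as a weak tangent of $S$, contrary to Lemma \ref{basic}.
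By the Besicovitch-Federer theorem \cite[Theorem 18.1]{M}, almost every orthogonal projection of $X$ onto an
$m$-plane therefore has measure zero.

Let $\Pi$ be an affine $2$-plane and $\pi$ the projection onto the $m$-dimensional subspace orthogonal to it, so that
$\pi(\Pi)$ is a point $p$. For $O\in SO(n)$ and $v\in\R^n$, the set $OX+v$ meets $\Pi$ only if $\pi(v)\in p-\pi(OX)$.
By Fubini's theorem these pairs $(O,v)$ form a null set. This proves the first claim.

Applying it to a plane through two given points shows that $\R^n\setminus X$ is connected. If $\gamma$ is a polygonal
loop in $\R^n\setminus X$, let $Z$ be a finite union of planes containing a cone over $\gamma$. Then $g^{-1}\circ\gamma$
is contractible in $\R^n\setminus X$, and it is homotopic to $\gamma$ there if $g$ is close to the identity.
\end{proof}

\begin{lemma}\label{loops}
Let $n\ge3$, let $Y\subset\R^n$ be convexly separated and let $U$ be open. A loop in $U\setminus Y$ which is
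contractible in $U$ is contractible in $U\setminus Y$.
\end{lemma}

\begin{proof}
We may assume that the loop bounds a piecewise linear singular disc in $U$. Cover $Y$ by a locally finite family of
disjoint compact convex sets, all meeting $Y$, and so small that the finitely many which meet the disc lie in $U$
and miss the loop. Enlarge these slightly to disjoint convex bodies $V_i\subset U$ which miss the loop and satisfy
$Y\cap\partial V_i=\emptyset$. Since $n\ge3$, the disc omits an interior point of each $V_i$. Radial projection from
these points onto the boundaries $\partial V_i$ moves the disc off $Y$.
\end{proof}

\section{Cells}

In this section $n\ge2$. We shall enclose the pieces of a set in bilipschitz balls, first with no control of the
constants and then uniformly.

\begin{defn}
A \emph{cell} is the image of $B(0,1)\subset\R^n$ under a bilipschitz map into $\R^n$. A closed set $X\subset\R^n$
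\emph{splits} if for every non-empty compact and relatively open $A\subset X$ there is a cell $D$ with
$D\cap X=A\subset\inte D$.
\end{defn}

A map is \emph{supported} in a set if it is the identity outside that set. We use three elementary facts.

(i) A homeomorphism of $\R^n$ which is $L$-bilipschitz on each member of a locally finite closed cover is
$L$-bilipschitz. One sees this by restricting the map and its inverse to line segments. In particular, compactly
supported piecewise linear (PL) homeomorphisms are bilipschitz.

(ii) If $\varphi:B(v,r)\to\R^n$ is $M$-bilipschitz, its image contains $B(\varphi(v),r/M)$, by invariance of domain.

(iii) Let $\varphi:B(0,1)\to\R^n$ be $M$-bilipschitz and $0<\tau<\sigma<1$. There is a bilipschitz map of $\R^n$,
with constant depending only on $M,\sigma,\tau$, which is supported in $\varphi(B(0,1))$, is the identity on
$\varphi(B(0,\tau/2))$, and maps $\varphi(B(0,\sigma))$ onto $\varphi(B(0,\tau))$. It is the conjugate of a radial map.

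We also recall that convex bodies and PL $n$-balls in $\R^n$ are cells, and that a closed totally disconnected set is
nowhere dense and disconnects no domain of $\R^n$ \cite[Chapter IV]{HW}.

\begin{lemma}\label{convex}
Every convexly separated set $X$ splits.
\end{lemma}

\begin{proof}
Given $A$, let $W=\R^n\setminus(X\setminus A)$ and choose a ball $B\subset W$. The set $A$ is covered by the interiors
of finitely many disjoint convex bodies $\varphi_i(B(0,1))\subset W$, with $\varphi_i$ bilipschitz. As $W$ is
connected and $n\ge2$, some diffeomorphism $g$ with compact support in $W$ takes all the points $\varphi_i(0)$ into
$\inte B$. By (iii), a bilipschitz map $c$ supported in these bodies takes $A$ into $g^{-1}(\inte B)$. Then
$(g\circ c)^{-1}(B)$ is the required cell.
\end{proof}

Next we need the engulfing theorem of Stallings \cite[Theorem 3.1]{S}. \emph{Let $W$ be a PL $n$-manifold without
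boundary, $U\subset W$ open, and $P$ a closed subpolyhedron of $W$ of dimension $p\le n-3$ such that $P\setminus U$ is
compact. If the pair $(W,U)$ is $p$-connected, there is a compactly supported PL homeomorphism $h$ of $W$ with
$P\subset h(U)$.} Its use together with dual skeleta also goes back to Stallings. The following proof adapts the
classical taming arguments, compare \cite{Mc}.

\begin{thm}\label{split}
A closed totally disconnected set $X\subset\R^n$ splits in each of the following cases:
\begin{itemize}
\item[(a)] $n=2$;
\item[(b)] $n=3$ or $n\ge5$, and $\R^n\setminus X$ is simply connected;
\item[(c)] $n\ge3$, and $X$ is uniformly disconnected and $(C,n-2)$-homogeneous.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{planes}, $\R^n\setminus X$ is simply connected also in case (c). Let $A\subset X$ be non-empty, compact
and relatively open.

Suppose first that $n\le3$. Call a closed PL $(n-1)$-manifold $\Sigma\subset\R^n\setminus X$ admissible if $A$
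consists of those points of $X$ which are enclosed by an odd number of components of $\Sigma$. This depends only on
the class of $\Sigma$ in $H_{n-1}(\R^n\setminus X;\Z_2)$. The boundary of a small compact PL manifold neighbourhood
of $A$ is admissible.

If $n=3$ and some component of $\Sigma$ is not a sphere, its fundamental group does not inject into the trivial
group $\pi_1(\R^3\setminus X)$. The loop theorem \cite[Chapters 4 and 6]{He} then gives an embedded disc in
$\R^3\setminus X$ which meets $\Sigma$ exactly in its boundary, an essential curve of $\Sigma$. Surgery along it
preserves admissibility and decreases the sum of the squares of the genera. So we may assume that all components
are spheres, as they automatically are for $n=2$. If there are several, then, $\R^n\setminus X$ being connected, some
polygonal arc in $\R^n\setminus X$ joins two of them and otherwise misses $\Sigma$. Their connected sum along this arc
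is a sphere, and admissibility is again preserved. We end with a single admissible PL sphere. By the PL Schoenflies
theorem in dimensions two and three \cite{Mo} it bounds a PL ball, which is the required cell.

Now let $n\ge4$ and $W=\R^n\setminus(X\setminus A)$. Loops in $W$ can be approximated by loops missing $X$, so $W$ is
simply connected. The complement of $W$ in $S^n$ is compact and totally disconnected, so Alexander duality gives
$\tilde H_i(W)=0$ for $i\le n-2$. By the Hurewicz theorem $W$ is $(n-2)$-connected. Fix a locally finite rectilinear
triangulation $\mathcal T$ of $W$, and let $Z$ be its $2$-skeleton.

There is a bilipschitz map $g_0$ with compact support in $W$ such that $A_0=g_0(A)$ misses $Z$. If $n\ge5$, this is
the engulfing theorem with $P=Z$ and $U=W\setminus A=\R^n\setminus X$; the pair $(W,U)$ is $2$-connected because $W$ is
$2$-connected and $U$ is simply connected. If $n=4$, we are in case (c). We then take $g_0=\id+\chi\,(g-\id)$, where
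$\chi\in C_c^\infty(W)$ equals $1$ on $A$ and $g$ is an isometry from Lemma \ref{planes} sufficiently close to the
identity.

Call a vertex of the barycentric subdivision $\mathcal T'$ high if it is the barycentre of a simplex of $\mathcal T$
of dimension at least $3$. A simplex of $\mathcal T'$ has at most $n-2$ high vertices, and it lies in $Z$ if it has
none. Let $J$ be the finite complex formed by the simplices of $\mathcal T'$ meeting $A_0$ and their faces. Let $J_*$
be the union of the simplices of $J$ having only high vertices. Then $\dim J_*\le n-3$. Choose a ball $B\subset W$.
As $(W,\inte B)$ is $(n-3)$-connected, there is a compactly supported PL homeomorphism $g_1$ of $W$ with
$J_*\subset g_1(\inte B)$.

Give the vertices $v$ of $J_*$ the weight $w_v=\Lambda>1$ and all other vertices of $\mathcal T'$ the weight $1$. In
the barycentric coordinates of $\mathcal T'$ define
$$g_2\Big(\sum_vt_vv\Big)=\frac{\sum_vw_vt_vv}{\sum_vw_vt_v}.$$
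This maps each simplex diffeomorphically onto itself and is the identity on all but finitely many. So it is a
bilipschitz map with compact support in $W$. Since $A_0\cap Z=\emptyset$, the continuous function
$\sum_{v\in J_*}t_v$ has a positive minimum on $A_0$. Hence $g_2(A_0)$ lies in any given neighbourhood of $J_*$ when
$\Lambda$ is large, in particular in $g_1(\inte B)$. The cell $g_0^{-1}g_2^{-1}g_1(B)$ is then contained in $W$ and has
$A$ in its interior.
\end{proof}

Uniform bounds now come from compactness, a method used for related purposes by V\"ais\"al\"a \cite{Va2}.

\begin{lemma}\label{uniform}
Let $\cE$ be a family of closed subsets of $\R^n$ all of whose weak tangents split, and let $a\ge1$. There is
$M=M(\cE,a)\ge1$ with the following property.

Let $r>0$, let $E\in\cE$ be partitioned into sets $A$ with $d(A)\le ar$ and $d(A,E\setminus A)\ge r$, and let
$x_A\in A$. Then there is an $M$-bilipschitz map $h:\R^n\to\R^n$ such that, for every $A$,
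$$h(A)\subset B(x_A,r/16)\quad\text{and}\quad h=\id\ \text{on}\ B(x_A,r/M).$$
\end{lemma}

\begin{proof}
We may assume that $\cE$ is invariant under translations and dilations, and that $r=1$. We first claim that, for
some $H=H(\cE,a)\ge1$, each $A$ admits an $H$-bilipschitz map $\varphi_A:B(0,1)\to\R^n$ with
\begin{equation}\label{cell}
\varphi_A(0)=x_A,\quad A\subset\varphi_A(B(0,\tfrac12)),\quad d\big(\varphi_A(B(0,1)),E\setminus A\big)\ge1/H.
\end{equation}
Otherwise there are $A_j\subset E_j$ with $x_{A_j}=0$ for which this fails with $H=j$. Along a subsequence
$A_j\to A$ and $E_j\setminus A_j\to X'$, where $0\in A\subset B(0,a)$ and $d(A,X')\ge1$. The weak tangent $A\cup X'$
splits, so some cell $\varphi(B(0,1))$ misses $X'$ and has $A$ in its interior. Composing with a bilipschitz
self-map of the ball we arrange that $\varphi(0)=0$ and $A\subset\varphi(\inte B(0,\frac12))$. For large $j$ this open
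set contains $A_j$, and the distance from the cell to $E_j\setminus A_j$ is bounded away from zero. This contradicts
the choice of $A_j$ and proves the claim.

Let $c_A$ be the map of (iii) for $\varphi_A$, $\sigma=1/2$ and $\tau=1/(16H^2)$. It takes $A$ into $B(x_A,1/(16H))$,
and by (ii) it is the identity on $B(x_A,\tau/(2H))$. By \eqref{cell}, the maps $c_{A'}$ with $A'\ne A$ fix every
point at distance less than $1/H$ from $A$. Thus they fix $A$, $c_A(A)$ and $B(x_A,\tau/(2H))$ pointwise.

The cell of $A$ lies in $B(x_A,H)$ and the points $x_A$ are $1$-separated. So each cell meets at most $(4H+1)^n$
cells, itself included, and the cells can be divided into at most $(4H+1)^n$ classes of disjoint cells. By (i) the
maps $c_A$ of one class combine to a map whose bilipschitz constant depends only on $H$. The composition of these
maps over all classes is the required $h$.
\end{proof}

\section{Mappings of the whole space}

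We begin with a version of \cite[Lemma 4.1]{MS} in which small balls are moved inside a cell.

\begin{lemma}\label{move}
For $n\ge2$, $M\ge1$ and $\kappa>0$ there are $L_0$ and $\eps>0$ with the following property. Let
$\psi:\R^n\to\R^n$ be $M$-bilipschitz, and let $p_1,\dots,p_m$ and $q_1,\dots,q_m$ be two $\kappa$-separated sequences
in $\psi(B(0,\frac12))$. Then there is an $L_0$-bilipschitz map $T$ of $\R^n$, supported in $\psi(B(0,1))$, with
$T(y)=y-p_i+q_i$ for $y\in B(p_i,\eps)$.
\end{lemma}

\begin{proof}
The number $m$ is bounded in terms of $n,M,\kappa$, so we may fix it. Since $n\ge2$, the $m$-tuples of distinct
points of $\inte B(0,1)$ form a connected open set $\Omega\subset\R^{nm}$. The $\kappa/M$-separated tuples in
$B(0,\frac12)$ form a compact subset of $\Omega$. Cover it by finitely many closed balls in $\Omega$ with connected
union. Any two of these tuples are joined in this union by a path of bounded length. Applying $\psi$, we get
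$\Lambda$-Lipschitz paths $z_i:[0,1]\to\R^n$ from $p_i$ to $q_i$ such that for each $t$ the balls $B(z_i(t),2\eps)$ are
disjoint and lie in $\psi(B(0,1))$. Here $\Lambda$ and $\eps$ depend only on $n,M,\kappa$.

Let $l=\lceil2\Lambda/\eps\rceil$, and let $\chi$ be $1$ on $[0,1]$, $0$ on $[2,\infty)$ and affine in between. For
$0\le j<l$ put
$$T_j(y)=y+\sum_{i=1}^m\chi\big(|y-z_i(j/l)|/\eps\big)\big(z_i((j+1)/l)-z_i(j/l)\big).$$
The sum is $\frac12$-Lipschitz, so $T_j$ is $2$-bilipschitz. It translates $B(z_i(j/l),\eps)$ onto
$B(z_i((j+1)/l),\eps)$. Take $T=T_{l-1}\circ\dots\circ T_0$.
\end{proof}

As in \cite{MS} and \cite{Ve}, the extension will be built one generation at a time. Round balls or cubes around
the pieces of $E$ need not be disjoint, and we use cells in their place.

\begin{thm}\label{general}
Let $n\ge2$ and let $\cE$ be a family of closed $K$-uniformly disconnected subsets of $\R^n$ all of whose weak
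tangents split. Then every $L$-bilipschitz map $f$ of a set $E\in\cE$ onto a set $E'\in\cE$ extends to an
$L'$-bilipschitz map of $\R^n$, where $L'$ depends only on $\cE$, $K$ and $L$.
\end{thm}

\begin{proof}
Let $M=M(\cE,KL^2)$ be given by Lemma \ref{uniform}, and put $\delta=1/(8M^2)$ and $\rho_k=\delta^k/(8L)$ for $k\in\Z$.
Let $\cQ_k$ be the set of $\delta^k$-components of $E$; components of different levels are regarded as different
objects. Choose $x_Q\in Q$ and put $x'_Q=f(x_Q)$. The lemma applies with $r=\delta^k/L=8\rho_k$ to the partitions
$\cQ_k$ of $E$ and $\{f(Q):Q\in\cQ_k\}$ of $E'$, and gives maps $h_k$ and $h'_k$. For $Q\in\cQ_k$ define
$$\psi_Q(u)=h_k^{-1}(x_Q+\rho_ku),\qquad D_Q=\psi_Q(B(0,1)).$$
Then $\psi_Q/\rho_k$ is $M$-bilipschitz on $\R^n$, the cells $\psi_Q(B(0,2))$, $Q\in\cQ_k$, are disjoint, and
\begin{equation}\label{chart}
Q\subset\psi_Q(B(0,\tfrac12)),\qquad\psi_Q(u)=x_Q+\rho_ku\quad\text{for}\ |u|\le1/M.
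\end{equation}
If $Q$ is a child of $P\in\cQ_k$, then $x_Q\in\psi_P(B(0,\frac12))$, so by (ii) and the choice of $\delta$,
$$\psi_Q(B(0,2))\subset B(x_Q,\rho_k/(4M))\subset\psi_P(B(0,\tfrac34)).$$
Define $\psi'_Q$ and $D'_Q$ from $h'_k$ and $x'_Q$ in the same way. They have the same properties with $f(Q)$ in place
of $Q$. The map $g_Q=\psi'_Q\circ\psi_Q^{-1}$ is $M^2$-bilipschitz and takes $D_Q$ onto $D'_Q$.

Fix $P\in\cQ_k$, with children $Q_1,\dots,Q_m$. We shall modify $g_P$ inside $D_P$ so that it agrees with $g_{Q_i}$ on
$D_{Q_i}$. The points $x_{Q_i}$ are $8\delta\rho_k$-separated and lie in $B(x_P,M\rho_k)$, so $m\le N=N(n,M)$. Choose
distinct points $a_1,\dots,a_N\in B(0,1/(2M))$, the same for all $P$. Lemma \ref{move}, rescaled by $\rho_k$, gives a
map $T$ supported in $D_P$ with
$$T(y)=y-x_{Q_i}+x_P+\rho_ka_i\quad\text{for}\ y\in B(x_{Q_i},\eps\rho_k),$$
where $\eps$ and the bilipschitz constant of $T$ depend only on $n$ and $M$.

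Let $\lambda=\min\{\eps,1/(2M)\}$, and fix a radial bilipschitz self-map $\theta$ of $B(0,2)$ which is the identity on
the boundary and satisfies $\theta(u)=\lambda u$ for $|u|\le1$. Let $\Theta=\psi_{Q_i}\theta\psi_{Q_i}^{-1}$ on
$\psi_{Q_i}(B(0,2))$, $i=1,\dots,m$, and $\Theta=\id$ elsewhere. Then $H_P=T\circ\Theta$ is supported in $D_P$ and is
$L_1$-bilipschitz with $L_1=L_1(n,M)$. Using \eqref{chart} for $Q_i$ and then for $P$, we find for $|u|\le1$ that
\begin{align*}
H_P(\psi_{Q_i}(u))&=T(x_{Q_i}+\lambda\delta\rho_ku)\\
&=x_P+\rho_k(a_i+\lambda\delta u)=\psi_P(a_i+\lambda\delta u).
\end{align*}
In the same way, with the same constants, we get $H'_P$ supported in $D'_P$ such that
$H'_P(\psi'_{Q_i}(u))=\psi'_P(a_i+\lambda\delta u)$ for $|u|\le1$. The map $G_P=(H'_P)^{-1}\circ g_P\circ H_P$ is
$L'$-bilipschitz with $L'=L_1^2M^2$, and
\begin{equation}\label{match}
G_P(D_P)=D'_P,\quad G_P=g_P\ \text{on}\ \partial D_P,\quad G_P=g_{Q_i}\ \text{on}\ D_{Q_i}.
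\end{equation}

Fix $x_0\in E$ and $j\in\Z$, and let $x_0\in P_j\in\cQ_j$. Put $f_j=g_{P_j}$. For $k\ge j$ let $f_{k+1}=G_P$ on $D_P$
for the finitely many $P\in\cQ_k$ with $P\subset P_j$, and $f_{k+1}=f_k$ elsewhere. By \eqref{match} and induction,
$f_k$ is a homeomorphism of $\R^n$ which equals $g_P$ on each of these cells $D_P$. By (i) and induction it is
$L'$-bilipschitz. If $x\in P\subset P_j$ with $P\in\cQ_k$, both $f_k(x)$ and $f(x)$ lie in $D'_P$, whose diameter is at
most $2M\rho_k$. By the Arzel\`a-Ascoli theorem a subsequence of $(f_k)$ therefore converges to an $L'$-bilipschitz
map of $\R^n$ which agrees with $f$ on $P_j$. The sets $P_j$ increase to $E$ as $j\to-\infty$, and a second
application of the same theorem gives the extension.
\end{proof}

\begin{thm}\label{extension}
Let $n\ge2$ and let $E\subset\R^n$ be closed and $K$-uniformly disconnected. If $n\ge3$, assume also that $E$ is
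$(C,n-2)$-homogeneous. Then every $L$-bilipschitz map $f:E\to\R^n$ extends to an $L'$-bilipschitz map of $\R^n$, where
$L'$ depends only on $n,K,C$ and $L$.
\end{thm}

\begin{proof}
Let $\cE$ consist of all closed $L^2K$-uniformly disconnected subsets of $\R^n$ which, if $n\ge3$, are
$(L^{2n-4}C,n-2)$-homogeneous. By Lemma \ref{basic}, $\cE$ contains $E$, $f(E)$ and all its own weak tangents. Its
members split by Theorem \ref{split}, so Theorem \ref{general} applies.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $E\subset\R^n$ be $s$-regular and $F\subset\R^n$ $t$-regular, $0<s<t\le n$. Assume that $E$ is bounded, or that
$n\ge2$ and $F$ is unbounded. Then some bilipschitz map $f:\R^n\to\R^n$ satisfies $f(E)\subset F$ in each of the
following cases:
\begin{itemize}
\item[(a)] $s<1$;
\item[(b)] $E$ is $K$-uniformly disconnected, and $s\le n-2$ or $n=2$.
\end{itemize}
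\end{thm}

\begin{proof}
By Lemma \ref{basic}, $E$ is uniformly disconnected in both cases, and it is $(6^sC_E,n-2)$-homogeneous if $n\ge3$.
Lemma \ref{embed} gives a bilipschitz map $f:E\to F$. If $n\ge2$, extend it by Theorem \ref{extension}. If $n=1$,
choose it increasing and extend it affinely to the complementary intervals, with slope $1$ on the unbounded ones.
\end{proof}

The proof bounds the bilipschitz constant in terms of $n,s,t,C_E,C_F$, of $K$ in case (b), and of
$\max\{1,d(E)/d(F)\}$ if $F$ is bounded. For $n=1$ the boundedness of $E$ cannot be dropped, since no homeomorphism of
$\R$ takes $C^\infty(s)\cup(-C^\infty(s))$ into $C^\infty(t)\subset[0,\infty)$.

For larger $s$ the answer depends on how $E$ is placed in $\R^n$.

\begin{thm}\label{char}
Let $n\ge2$, $0<s<t<n$, and let $E\subset\R^n$ be $s$-regular. The following are equivalent:
\begin{itemize}
\item[(1)] For every $t$-regular $F\subset\R^n$, unbounded if $E$ is, there is a bilipschitz map $f:\R^n\to\R^n$ with
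$f(E)\subset F$.
\item[(2)] $E$ is uniformly disconnected and all its weak tangents split.
\end{itemize}
For $n\ge3$ they imply the following condition, and for $n=3$ and $n\ge5$ they are equivalent to it:
\begin{itemize}
\item[(3)] $E$ is uniformly disconnected and all its weak tangents have simply connected complements.
\end{itemize}
\end{thm}

\begin{proof}
Assume (2) and let $f:E\to F$ be given by Lemma \ref{embed}. The weak tangents of $f(E)$ are convexly separated, so
they split by Lemma \ref{convex}. Theorem \ref{general} with $\cE=\{E,f(E)\}$ gives (1).

Assume (1) and take $F=C^\infty(t)$. Then $f(E)$ is uniformly convexly separated, and so $E$ is uniformly
disconnected. Let $(E-x_j)/r_j\to X$ with $x_j\in E$. A subsequence of the maps $y\mapsto(f(x_j+r_jy)-f(x_j))/r_j$
converges locally uniformly to a bilipschitz map $g$ of $\R^n$. The set $g(X)$ is a weak tangent of $f(E)$, hence
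convexly separated. Now (2) follows from Lemma \ref{convex}, and for $n\ge3$, (3) follows from Lemma \ref{loops}.

Finally, if $n=3$ or $n\ge5$, then (3) implies (2) by Lemma \ref{basic} and Theorem \ref{split}.
\end{proof}

\section{Wild self-similar sets}

In this section we show that the bound $n-2$ is sharp. Let $n\ge3$ and $m=n-2$, let $\Delta$ be the closed unit disc
of $\R^2$, and put $\T^m=\R^m/\Z^m$ and $N=\T^m\times\Delta$. We identify $\Z^m$ with $\Z^m\times\{0\}\subset\R^n$. A
\emph{tube} is a smooth manifold diffeomorphic to $N$. We shall find a tube $P$ whose $\Z^m$-translates are linked
together, and then lay a small copy of this periodic pattern along an almost flat torus inside $P$ itself.

Disjoint tubes $V_1,\dots,V_l$ in the interior of a tube $V$ are \emph{incompressible in $V$} if the fundamental group
of every boundary component of $V\setminus\bigcup_i\inte V_i$ injects into that of $V\setminus\bigcup_i\inte V_i$. This
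property is transitive: if in addition the tubes $V_{ij}$ are incompressible in $V_i$ for each $i$, then all the
$V_{ij}$ together are incompressible in $V$. Indeed, attach the manifolds $V_i\setminus\bigcup_j\inte V_{ij}$ one at a
time. By van Kampen's theorem each step gives a free product amalgamated along injective homomorphisms, and the
factors inject into such a product.

The first lemma uses the idea of Blankinship \cite{Bl} of applying a three-dimensional construction to one circle
factor after another.

\begin{lemma}\label{pattern}
There is a tube $P\subset\R^m\times\inte\Delta$ with the following properties. The translates $P+z$, $z\in\Z^m$, are
disjoint, and for every $k\ge1$ their images in $N_k=(\R^m/k\Z^m)\times\Delta$ are $k^m$ tubes which are
incompressible in $N_k$.
\end{lemma}

\begin{proof}
Let $w:S^1\times\Delta\to S^1\times\inte\Delta$ be a smooth embedding onto a tubular neighbourhood of the Whitehead
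curve. It is null-homotopic. The complement of the interior of its image is the exterior of the Whitehead link,
both of whose boundary tori are $\pi_1$-injective, for instance because the link is hyperbolic \cite[Chapter 3]{T}.

Let $w_j:N\to\inte N$ act as $w$ on the product of the $j$th circle and $\Delta$, and leave the other coordinates
unchanged. Then $N\setminus\inte w_j(N)$ is the product of the link exterior and $\T^{m-1}$, so $w_j(N)$ is
incompressible in $N$. By transitivity so is $\omega(N)$, where $\omega=w_1\circ\dots\circ w_m$. On $\pi_1(N)=\Z^m$ the
map $w_j$ kills the $j$th generator and fixes the others. Hence $\omega$ is trivial on $\pi_1(N)$ and lifts to an
embedding $\tilde\omega:N\to\R^m\times\inte\Delta$. Put $P=\tilde\omega(N)$. Its translates are disjoint because
$\omega$ is injective. Their images in $N_k$ make up the preimage of $\omega(N)$ under the covering $N_k\to N$. They
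are incompressible because covering maps are injective on fundamental groups.
\end{proof}

Fix this $P$, and let $u_0(x)=\tilde\omega(x,0)$, $x\in\T^m$, be its core. The next lemma is a simple case of the
construction of Nash \cite{N}.

\begin{lemma}\label{flat}
There is $\alpha\ge1$ such that for every $\eps>0$ some smooth embedding $u:\T^m\to\inte P$, smoothly isotopic to $u_0$
in $\inte P$, satisfies $\|Du^TDu-\alpha^2I\|<\eps$ everywhere.
\end{lemma}

\begin{proof}
Let $g=(g_{ij})=Du_0^TDu_0$ and choose a constant $b>\max|g_{ij}|$. Writing $[\xi]=\xi\xi^T$, we have
$$\alpha^2I-g=\sum_{i<j}\big((b-g_{ij})[e_i+e_j]+b[e_i-e_j]\big)+\sum_ic_i[e_i],$$
where $c_i=\alpha^2-g_{ii}-\sum_{j\ne i}(2b-g_{ij})$. Fix $\alpha$ so large that all $c_i$ are positive. Then
$\alpha^2I-g$ is a finite sum of terms $a^2[\xi]$ with $a$ smooth and positive and $\xi\in\Z^m$.

We add these terms one at a time. Let $v$ be an embedding isotopic to $u_0$ in $\inte P$. Like $u_0$, it has trivial
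normal bundle, and so it has a smooth orthonormal normal frame $\nu_1,\nu_2$. For a large integer $q$ put
$$v_q(x)=v(x)+\frac{a(x)}{2\pi q}\big(\cos(2\pi q\,\xi\cdot x)\,\nu_1(x)+\sin(2\pi q\,\xi\cdot x)\,\nu_2(x)\big).$$
This is a section of a thin tubular neighbourhood of $v$, hence an embedding isotopic to $v$ in $\inte P$. Moreover
$Dv_q=Dv+a\nu\xi^T+O(1/q)$, where $\nu$ is a unit vector normal to $v$. Therefore
$Dv_q^TDv_q=Dv^TDv+a^2[\xi]+O(1/q)$. Taking $q$ large enough at each step makes the total error less than $\eps$.
\end{proof}

\begin{lemma}\label{similar}
For all large $k$ there are $k^m$ similarities $S_z$ of ratio $\alpha/k$ such that the tubes $S_z(P)$ are disjoint,
lie in $\inte P$ and are incompressible in $P$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$, equal to $1$ on $P$, whose support $\Gamma\subset\R^m\times\inte\Delta$ is compact and
disjoint from its other $\Z^m$-translates. Let $\Gamma\subset B(0,R)$. Let $\eps>0$ be small, depending only on $\chi$
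and $R$. Take $u$ from Lemma \ref{flat} and an orthonormal normal frame $\nu_1,\nu_2$ of $u$. For
$(x,y)\in\R^m\times\R^2$ put
$$\Phi_k(x,y)=u(x/k)+\frac\alpha k\big(y_1\nu_1(x/k)+y_2\nu_2(x/k)\big).$$
For large $k$ this induces a diffeomorphism of $N_k$ onto a closed tubular neighbourhood $V\subset\inte P$ of
$u(\T^m)$. Since $u$ is isotopic to the core, the isotopy extension theorem and the uniqueness of tubular
neighbourhoods \cite[Chapters 4 and 8]{Hi} show that $P\setminus\inte V$ is diffeomorphic to $\partial N\times[0,1]$.
So $V$ is incompressible in $P$.

For $z\in\{0,\dots,k-1\}^m$ let $\Lambda_z$ be the $n\times n$ matrix $(\alpha^{-1}Du,\nu_1,\nu_2)$ evaluated at $z/k$.
Then $\|\Lambda_z^T\Lambda_z-I\|<\eps$, so by polar decomposition $\|\Lambda_z-O_z\|<\eps$ for some orthogonal matrix
$O_z$. Define
$$S_z(p)=u(z/k)+\frac\alpha kO_zp,\qquad G_z(p)=S_z^{-1}(\Phi_k(p+z)).$$
By Taylor's formula $G_z=O_z^{-1}\Lambda_z+O(1/k)$ in $C^1(B(0,R+1))$, uniformly in $z$. For large $k$ the map $G_z$ is
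thus within $C(R)\eps$ of the identity in this norm. If $\eps$ is small enough, $G_z$ is injective on $B(0,R+1)$, its
inverse is defined and $C^1$-close to the identity near $\Gamma$, and
$$\theta_z=\id+\chi\,(G_z^{-1}-\id)$$
is a diffeomorphism of $\R^n$ supported in $\Gamma$. The sets $\Gamma+z$ embed disjointly in $\inte N_k$. So there is a
diffeomorphism $\theta$ of $N_k$ with $\theta(p+z)=\theta_z(p)+z$ for $p\in\Gamma$ and all $z$. For $p\in P$,
$$\Phi_k(\theta(p+z))=\Phi_k(G_z^{-1}(p)+z)=S_z(p).$$
Hence the diffeomorphism $\Phi_k\circ\theta:N_k\to V$ takes the tubes of Lemma \ref{pattern} onto the tubes $S_z(P)$.
These are therefore disjoint and incompressible in $V$, and by transitivity in $P$.
\end{proof}

\begin{thm}\label{wild}
Let $n\ge3$ and $n-2<s<n$. There is a self-similar set $E\subset\R^n$ with the strong separation condition which is
$s$-regular and uniformly disconnected, and which no homeomorphism of $\R^n$ maps onto a convexly separated set. In
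particular, $E$ is a wild Cantor set, and no homeomorphism of $\R^n$ maps it into $C(t)$ for any $0<t<n$.
\end{thm}

\begin{proof}
As $s>m$, we can take $k$ in Lemma \ref{similar} so large that $\beta=1-k^m(\alpha/k)^s>0$. Choose a cube in
$\inte P\setminus\bigcup_zS_z(P)$. For some $c>0$ and every $j$ it contains $j^n$ disjoint balls, each containing a
copy of $P$ scaled by $c/j$. As $s<n$, we have $j^n(c/j)^s>\beta$ for large $j$. Decreasing the ratio, we obtain
$j^n$ similarities which map $P$ into these balls and whose common ratio $\rho$ satisfies $j^n\rho^s=\beta$.

Let $\mathcal S$ consist of these maps and the $S_z$. Its members take $P$ onto disjoint subsets of $\inte P$, and the
$s$th powers of their ratios add up to $1$. Let $E$ be the attractor of $\mathcal S$ \cite{Hu}. If $U$ is a composition
of members of $\mathcal S$ with ratio $r$, the piece $E\cap U(P)$ has diameter at most $r\,d(P)$, distance at least
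$c'r$ from the rest of $E$, and natural measure $r^s$. Here $c'>0$ is a constant, and the ratios decrease by bounded
factors from one generation to the next. Hence $E$ is $s$-regular and uniformly disconnected.

Let $X\subset E$ be the attractor of the maps $S_z$ alone. It is the intersection of the decreasing sets
$X_l=\bigcup S_{z_1}\circ\dots\circ S_{z_l}(P)$, and by transitivity the tubes of $X_l$ are incompressible in $P$. The
meridian $\tilde\omega(\{0\}\times\partial\Delta)$ is not contractible in $\partial P$. So it is not contractible in
any $P\setminus X_l$, nor, by compactness, in $P\setminus X$. Pushing it slightly inwards, we get a loop in
$(\inte P)\setminus X$ which is contractible in $\inte P$ but not in $(\inte P)\setminus X$.

If $h$ were a homeomorphism of $\R^n$ with $h(E)$ convexly separated, the image of this loop would contradict Lemma
\ref{loops} for $Y=h(X)$ and $U=h(\inte P)$. The last statement follows because closed subsets of $C(t)$ and Cantor
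subsets of lines are convexly separated.
\end{proof}

We close by showing that in Theorem \ref{char} it is not enough to test the set $E$ itself in place of its weak
tangents.

\begin{exmp}
For $n\ge3$ and $n-2<s<t<n$ there is a compact, uniformly disconnected $s$-regular set $E'\subset\R^n$ which splits and
has simply connected complement, but does not satisfy condition (1) of Theorem \ref{char}.
\end{exmp}

\begin{proof}
Let $\mathcal S$ and $E$ be as in the last proof. In the same way as there, choose a finite system $\mathcal S'$ of
similarities which map $P$ into disjoint balls in $\inte P$, the $s$th powers of the ratios adding up to $1$. Construct
$E'$ from $P$ by using, in successive generations, $\mathcal S$ once, $\mathcal S'$ once, $\mathcal S$ twice,
$\mathcal S'$ once, $\mathcal S$ three times, and so on. Then $E'$ is $s$-regular and uniformly disconnected for the
same reasons as $E$. The generations using $\mathcal S'$ show that it is convexly separated, so Lemmas \ref{convex} and
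\ref{loops} apply to it.

Rescaling $E'$ at the beginnings of longer and longer runs of $\mathcal S$, we get a weak tangent which contains an
isometric copy of $E$. If $E'$ satisfied (1), the proof of Theorem \ref{char} would give a bilipschitz map of $\R^n$
taking this weak tangent onto a convexly separated set. This is impossible by Theorem \ref{wild}.
\end{proof}

\end{document}
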